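\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}

\title{Mirzakhani's recursion, matrix models\\ and Euler's beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eynard and Orantin that the Laplace transforms of the Weil--Petersson volumes obey the topological recursion of matrix models. One integration by parts and one beta integral turn all the terms of Mirzakhani's recursion into a single residue, whose Laplace transform can be read off.
\end{abstract}

\section{Introduction}

Let
\begin{equation}
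V_{g,n}(L_1,\dots,L_n)={\rm Vol}\,{\cal M}_{g,n}(L_1,\dots,L_n),\qquad 2g-2+n>0,
\end{equation}
be the Weil--Petersson volume of the space of genus $g$ hyperbolic surfaces whose boundary geodesics have lengths $L_1,\dots,L_n$. Mirzakhani \cite{Mi} determined these volumes by an integral recursion. Eynard and Orantin \cite{EO2} deduced from it that their Laplace transforms obey the matrix model recursion of \cite{EO1} for a sine curve. Their proof expands Mirzakhani's kernel in geometric series on several domains, resums the series, and moves a contour across infinitely many poles. This is done once for each of the two kinds of terms in the recursion.

Other derivations have appeared since. Norbury \cite{No}, for the super analogue, checks on monomials one lemma for each kind of term, comparing explicit moments of the kernel with principal parts. Du \cite{Du} also transforms the two kernels and takes principal parts. In \cite{SW,TW,CEMR,Jo} one goes backwards, for this or related curves, and recovers the kernels as integrals along vertical lines. One may also pass through intersection theory and the Witten--Kontsevich theorem \cite{LX,Ey}.

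Here we never take the Laplace transform of Mirzakhani's kernels in the boundary lengths. We first write her integral as a residue at $u=0$, in which the length $t$ appears only through $\cosh ut$ (Lemma \ref{lem}). The terms of the second kind, the longer part of the calculation in \cite{EO2}, then follow from the addition formula for $\cosh$, and only exponentials remain to be transformed. No series is summed, no formula for moments is needed, and the only contour is a fixed circle. Besides Mirzakhani's recursion, which is also the starting point of \cite{EO2}, we use only Euler's beta and reflection formulas.

The simplification lies in this order of operations; the ingredients are known. Lemma \ref{lem} is a form of Sommerfeld's expansion of Fermi integrals \cite{So}, and we prove it by the integration by parts customary in that subject. Its coefficients are the moments computed in \cite{Mi}, whose relation to the sine is found in \cite{MS,LX}. Hyperbolic functions also serve as inverse transforms of the Cauchy and Bergman kernels in the backward derivations, for instance in \cite{Jo}.

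\section{Laplace transform}

Call $(g,n)$ \emph{stable} if $g\ge0$ and $2g-2+n>0$. Write $K=\{1,\dots,n\}$, and $L_J=(L_i)_{i\in J}$, $z_J=(z_i)_{i\in J}$ for $J\subset K$. We take $V_{1,1}$ to be half of the value used in \cite{Mi}, which absorbs the factors $2^{-\delta_{g,1}\delta_{n,1}}$ of \cite{Mi,EO2}. Mirzakhani's recursion \cite[Section 5 and Theorem 8.1]{Mi} states that
\begin{equation}\label{init}
V_{0,3}=1,\qquad V_{1,1}(L)=\frac{L^2+4\pi^2}{48},
\end{equation}
and that, for $n\geq 0$ and $(g,n)$ stable,
\begin{equation}\label{mirz}
\begin{split}
2L\,&V_{g,n+1}(L,L_K)=\int_0^L\!dt\int_0^\infty\!\!\int_0^\infty H(x+y,t)\,P(x,y)\,dx\,dy\\
&+\sum_{m\in K}\int_0^L\!dt\int_0^\infty\big(H(x,t+L_m)+H(x,t-L_m)\big)\,x\,V_{g,n}(x,L_{K\setminus m})\,dx .
\end{split}
\end{equation}
Here
\[
H(x,t)=f(x+t)+f(x-t),\qquad f(s)=\frac1{1+e^{s/2}},
\]
and, omitting every term with a factor that is not stable,
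\[
P(x,y)=xy\Big(V_{g-1,n+2}(x,y,L_K)+\sum_{h=0}^g\sum_{J\subset K}V_{h,1+|J|}(x,L_J)\,V_{g-h,1+n-|J|}(y,L_{K\setminus J})\Big).
\]

For $n\ge1$ and $(g,n)$ stable, put
\begin{equation}\label{defW}
W^g_n(z_K)=\int_{[0,\infty)^n}V_{g,n}(L_K)\prod_{i\in K}L_i\,e^{-z_iL_i}\,dL_i .
\end{equation}
The volumes are polynomials in the $L_i^2$, a fact from \cite{Mi} that we shall reprove on the way, so these are polynomials in the $z_i^{-2}$. Put also $W^{-1}_n=0$ and
\[
W^0_1=0,\qquad W^0_2(z_1,z_2)=\frac1{(z_1-z_2)^2},\qquad
dE_u(z)=\frac12\Big(\frac1{z-u}-\frac1{z+u}\Big).
\]

\begin{theorem}[Eynard--Orantin]\label{main}
For all $g,n\ge0$ with $2g-2+n+1>0$,
\begin{equation}\label{TR}
\boxed{\begin{aligned}
W^g_{n+1}(z,z_K)=\Res_{u\to0}\frac{\pi\,dE_u(z)}{u\sin2\pi u}\Big[&W^{g-1}_{n+2}(u,-u,z_K)\\
+\sum_{h=0}^g\sum_{J\subset K}&W^h_{1+|J|}(u,z_J)\,W^{g-h}_{1+n-|J|}(-u,z_{K\setminus J})\Big]
\end{aligned}}
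\end{equation}
The terms containing $W^0_1$ or $W^0_2$ are part of the bracket.
\end{theorem}

We need one integral, which is evaluated in the appendix. For a polynomial $p$, let $\hat p(u)$ be the polynomial in $1/u$ that equals $\int_0^\infty e^{-ux}p(x)\,dx$ when ${\rm Re}\,u>0$.

\begin{lemma}\label{lem}
For every odd polynomial $p$ and every real $t$,
\[
\int_0^\infty H(x,t)\,p(x)\,dx=\Res_{u\to0}\frac{2\pi\cosh ut}{\sin2\pi u}\,\hat p(u).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The recursion as a residue.} Let $(g,n)$ be stable. By induction on $2g-2+n$, starting from \eqref{init}, we may assume that the volumes on the right of \eqref{mirz} are polynomials in the squared lengths. Set
\[
p_0(s)=\int_0^sP(x,s-x)\,dx,\qquad p_m(s)=s\,V_{g,n}(s,L_{K\setminus m})\quad(m\in K).
\]
These are odd polynomials in $s$, the first because $P(-x,-y)=P(x,y)$. The integral over $x$ and $y$ in \eqref{mirz} equals $\int_0^\infty H(s,t)p_0(s)\,ds$, so the lemma applies to every term. Using
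$\cosh u(t+L_m)+\cosh u(t-L_m)=2\cosh ut\,\cosh uL_m$
and integrating over $t$, we get
\begin{equation}\label{res}
L\,V_{g,n+1}(L,L_K)=\Res_{u\to0}\frac{\pi\sinh uL}{u\sin2\pi u}
\Big[\hat p_0(u)+\sum_{m\in K}2\cosh(uL_m)\,\hat p_m(u)\Big].
\end{equation}
Only finitely many Taylor coefficients of $\sinh uL$ and $\cosh uL_m$ contribute. Hence $V_{g,n+1}$ is again a polynomial in the squared lengths, which closes the induction.

\emph{Its Laplace transform.} Integrate \eqref{res} against $e^{-zL}dL\prod_iL_ie^{-z_iL_i}dL_i$, with ${\rm Re}\,z$ and all ${\rm Re}\,z_i$ larger than $1/4$. The residue is an integral over the circle $|u|=1/4$, so by Fubini's theorem we may integrate under it. The left side becomes $W^g_{n+1}(z,z_K)$. On the right, each factor is integrated over its own length variables:
\begin{align*}
\sinh uL&\ \longmapsto\ dE_u(z),\\
2\cosh uL_m&\ \longmapsto\ W^0_2(u,z_m)+W^0_2(-u,z_m),\\
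\hat p_m(u)&\ \longmapsto\ W^g_n(u,z_{K\setminus m}),\\
\hat p_0(u)&\ \longmapsto\ W^{g-1}_{n+2}(u,u,z_K)+\sum_{h,J}^{\rm stable}W^h_{1+|J|}(u,z_J)\,W^{g-h}_{1+n-|J|}(u,z_{K\setminus J}).
\end{align*}
The first two lines are integrals of exponentials. The last two are identities between polynomials in $1/u$; for ${\rm Re}\,u>0$ they are the definition \eqref{defW}, since there $\hat p_0(u)=\int_0^\infty\!\int_0^\infty e^{-ux-uy}P(x,y)\,dx\,dy$. In a stable $W$ we may replace $u$ by $-u$. Thus $\hat p_0$ gives the terms of \eqref{TR} with only stable factors, and the $m$-th summand gives the two terms containing $W^0_2(\pm u,z_m)$. The terms containing $W^0_1$ vanish. Both sides of \eqref{TR} are rational in $z,z_K$, so the restriction on real parts can be dropped.

\emph{The initial cases.} There remain $(g,n)=(0,2)$ and $(1,0)$. The bracket in \eqref{TR} is then $2/(z_1^2z_2^2)+O(u)$ and $1/(4u^2)$ respectively, while
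\[
\frac{\pi\,dE_u(z)}{u\sin2\pi u}=\frac1{2z^2u}+\Big(\frac1{2z^4}+\frac{\pi^2}{3z^2}\Big)u+O(u^3).
\]
The residues are $1/(z^2z_1^2z_2^2)$ and $1/(8z^4)+\pi^2/(12z^2)$, which are the transforms of \eqref{init}.
\end{proof}

\begin{remark}
The two recursions are equivalent: \eqref{TR} has only one solution, and a polynomial is determined by its Laplace transform.
\end{remark}

\begin{corollary}
The stable forms $W^g_n\,dz_1\cdots dz_n$ are the invariants \cite{EO1} of the curve
\[
x(z)=z^2,\qquad y(z)=-\frac{\sin2\pi z}{4\pi},\qquad B(z,z')=\frac{dz\,dz'}{(z-z')^2},
\]
with the sign convention that the recursion kernel is $\frac12\int_{-u}^uB(z,\cdot)\big/\big((y(u)-y(-u))\,dx(u)\big)$.
\end{corollary}

\begin{proof}
The only zero of $dx$ is $u=0$, with involution $u\mapsto-u$. The numerator of the kernel is $dE_u(z)\,dz$ and its denominator is $-u\sin(2\pi u)\,du/\pi$. The minus sign cancels that of $d(-u)=-du$, so the recursion defining the invariants is \eqref{TR}.
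\end{proof}

\subsection{Examples}

Formula \eqref{res} computes the volumes directly. We have
\[
\frac{\pi\sinh uL}{u\sin2\pi u}=\frac L{2u}\big(1+a_1u^2+a_2u^4+\cdots\big),\quad
a_1=\frac{L^2+4\pi^2}6,\quad a_2=\frac{L^4}{120}+\frac{\pi^2L^2}9+\frac{14\pi^4}{45}.
\]
For $(g,n)=(0,3)$, $\hat p_0=0$ and $\hat p_m=u^{-2}$, so
\[
V_{0,4}=\sum_{m=1}^3\Big(a_1+\frac{L_m^2}2\Big)=\frac{4\pi^2+L^2+L_1^2+L_2^2+L_3^2}2 .
\]
For $(g,n)=(1,1)$, $\hat p_0=u^{-4}$ and $\hat p_1=1/(8u^4)+\pi^2/(12u^2)$, so
\begin{align*}
V_{1,2}&=\frac{a_2}2+\frac18\Big(a_2+\frac{a_1L_1^2}2+\frac{L_1^4}{24}\Big)+\frac{\pi^2}{12}\Big(a_1+\frac{L_1^2}2\Big)\\
&=\frac{(4\pi^2+L^2+L_1^2)(12\pi^2+L^2+L_1^2)}{192}.
\end{align*}
Both agree with \cite{Mi}.

\section{Conclusion}

Mirzakhani's recursion is already a residue formula in the length variables, namely \eqref{res}, and it matches the matrix model recursion factor by factor. The distinguished boundary gives $dE_u$, and the shifts $t\pm L_m$ give $W^0_2$. The sine enters in one place only, the beta integral \eqref{beta} below. The rest of the proof of the lemma uses only that $f$ and $f'$ decay exponentially at $+\infty$ and that $f'$ is even.

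\appendix
\section{Appendix: Integral of the kernel}

\begin{proof}[Proof of Lemma \ref{lem}]
The function $\rho(s)=-f'(s)=1/\big(8\cosh^2(s/4)\big)$ is even and is $O(e^{-|s|/2})$. For $|u|<1/2$, the substitution $w=f(s)$ gives
\begin{equation}\label{beta}
\int_{-\infty}^\infty\rho(s)\,e^{us}\,ds=\int_0^1\Big(\frac{1-w}w\Big)^{2u}dw=\Gamma(1+2u)\,\Gamma(1-2u)=\frac{2\pi u}{\sin2\pi u}.
\end{equation}
Let $q(x)=\int_0^xp$, an even polynomial. Integrate by parts, with no boundary term since $q(0)=0$, and use that $\rho$ and $q$ are even:
\begin{equation}\label{parts}
\int_0^\infty H(x,t)\,p(x)\,dx=\int_0^\infty\big(\rho(x+t)+\rho(x-t)\big)\,q(x)\,dx=\int_{-\infty}^\infty\rho(s)\,q(t+s)\,ds .
\end{equation}
Next,
\[
q(x)=\frac1{2\pi i}\oint_{|u|=1/4}\cosh(ux)\,\hat p(u)\,\frac{du}u ,
\]
as one sees for $p=x^{2k+1}/(2k+1)!$, where $\hat p=u^{-2k-2}$. Insert this into the last integral of \eqref{parts}. The integrand is $O(e^{-|s|/4})$ uniformly on the circle, so we may integrate over $s$ first. By \eqref{beta}, applied to $u$ and $-u$, this replaces $\cosh u(t+s)$ by $2\pi u\cosh(ut)/\sin2\pi u$, which is the lemma.
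\end{proof}

\end{document}
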